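\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\calp{\mathcal P}
\newcommand\calv{\mathcal V}

\begin{document}

\title{Weak Bounded Negativity and Symplectic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a complex projective surface the negativity of a curve is bounded linearly
in its genus. The proofs rest on the Miyaoka--Yau inequality, which is not
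available for symplectic $4$--manifolds. We find a substitute for manifolds with
$b^+=1$ which are ruled or have trivial first homology, among them all blow-ups
of the plane. A symplectic surface $C$ of genus $g$ in such a manifold satisfies
$C^2\geq -M(g+b_1+b_2)$, where $M$ is an absolute constant, unless some nonzero
class of square zero has bounded intersection with both $C$ and the canonical
class. Neither the degree nor the area of $C$ enters. This is Theorem
\ref{thm:main}. It gives weak bounded negativity for every irrational ruled
symplectic $4$--manifold. What remains open is stated in Problem \ref{pro:rest}.
\end{abstract}

\section{Introduction}

Much of the work on negative curves is directed at the following conjecture,
see \cite{NCAS,BNAL}.

\begin{conjecture}[Bounded Negativity Conjecture]\label{conj:bnc}
On a smooth complex projective surface, the self-intersection numbers of reduced
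curves are bounded from below.
\end{conjecture}

The conjecture is known in a weak form, in which the bound may grow linearly
with the genus of the curve \cite{NCAS,Hao}. It is also known that the proper
transform of a line arrangement in a blow-up of $\PP^2$ at $s$ points has
self-intersection at least $-4s$ \cite{BNAL}. Both facts come from inequalities
of Miyaoka--Yau type. Their statements, however, involve only topological
invariants, and this leads to the following question.

\begin{problem}[Symplectic weak bounded negativity]\label{pro:weak}
Let $X$ be a closed symplectic $4$--manifold. Is the self-intersection of an
embedded symplectic surface in $X$ bounded from below by a linear function of
its genus?
\end{problem}

\begin{remark}
Bounded negativity in the symplectic category was taken up in \cite{Dor}, and
negative symplectic surfaces in rational manifolds are studied in
\cite{Zha,Chen}. For smooth spheres see \cite{SS}. We know of no general answer
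to Problem \ref{pro:weak}, even for spheres in blow-ups of $\PP^2$.
\end{remark}

The classical topological method, due to Rokhlin \cite{Rok} and to Hsiang and
Szczarba \cite{HS}, compares the signature of a branched cover with its second
Betti number. It was extended to configurations of surfaces by Gilmer \cite{Gil}
and applied to line arrangements by Ruberman and Starkston \cite{RuS}. It needs
a divisible homology class, and so it says nothing about a surface $C$ whose
class is primitive.

We create the divisibility by adding a pseudoholomorphic curve $A$ to $C$. The
class of $A$ is close to one half of the canonical class, in a Euclidean norm
adapted to $C$. This class is found by the geometry of numbers, and the curve is
supplied by Seiberg--Witten theory. If $C$ and $A$ had equal branching weights,
their intersection points would cancel the contribution of $C^2$ to leading
order. With the weights $2/5$ and $1/5$ they do not. The use of an auxiliary
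curve obtained from a dimension count is borrowed from the polynomial method in
incidence geometry, see for example \cite{Lew}.

The outcome is Theorem \ref{thm:main}. For blow-ups of ruled surfaces, and for
all symplectic $4$--manifolds with $b^+=1$ and $H_1=0$, it gives a linear bound
with an absolute constant unless $C$ looks numerically like a multisection of
bounded degree of a fibration of bounded genus. Some exception of this kind is
needed, as the Hirzebruch surfaces show. In Section \ref{sec:ruled} we dispose
of the exception over a base of positive genus, and so solve Problem
\ref{pro:weak} for all irrational ruled manifolds. For rational manifolds we
have not been able to dispose of it, so there our answer is partial. We make no
claim about Conjecture \ref{conj:bnc} itself.

\section{Auxiliary curves}

Throughout, $(X,\omega)$ is a closed connected symplectic $4$--manifold with
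canonical class $K$ and Betti numbers $b_1,b_2$. We identify $H_2$ with $H^2$.

\begin{definition}
We call $X$ \emph{ruled of genus $h$} if it is a symplectic blow-up, at $s\geq0$
points, of a symplectic $S^2$--bundle over a surface of genus $h$. The fibre
class is then denoted by $F$. We call $X$ \emph{admissible} if it is ruled, or
if $b^+(X)=1$ and $H_1(X;\Z)=0$.
\end{definition}

For admissible $X$, the group $\Lambda=H_2(X;\Z)$ is a unimodular lattice of
signature $(1,b_2-1)$, and
\begin{equation}\label{eq:K2}
K^2=10-4b_1-b_2 .
\end{equation}
Let $\calp=\{x\in\Lambda_\R: x^2>0,\ \omega\cdot x>0\}$ be the forward cone.
Any two classes in $\overline\calp$ have nonnegative product. If $x^2>0$, then
\begin{equation}\label{eq:index}
x^2\,y^2\leq (x\cdot y)^2\qquad\text{for all } y\in\Lambda_\R .
\end{equation}
An \emph{isotropic class} is a nonzero $f\in\Lambda$ with $f^2=0$. Orthogonal
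isotropic classes are proportional.

\subsection{Lattice points}

A class $P$ with $P^2>0$ defines a Euclidean norm on $\Lambda_\R$ by
\begin{equation}\label{eq:norm}
\|x\|^2=\frac{2(P\cdot x)^2}{P^2}-x^2 .
\end{equation}
This reverses the sign of the intersection form on $P^\perp$. Hence
$|x\cdot y|\leq\|x\|\,\|y\|$, and $\Lambda$ has covolume $1$.

A Euclidean lattice is \emph{stable} if it has covolume $1$ and every sublattice
has covolume at least $1$ in its own span. We use the following fact: \emph{a
stable lattice of rank $m$ has covering radius at most $c_0\sqrt m$, where $c_0$
is absolute}. Regev and Stephens-Davidowitz \cite[Section 6]{RSD} deduced this
from the slicing conjecture, which was then proved by Klartag and Lehec
\cite{KL}.

\begin{lemma}\label{lem:cover}
Let $\lambda$ be the infimum of $\|f\|$ over all isotropic classes. Every point
of $\Lambda_\R$ is within distance $c_1(\sqrt{b_2}+1/\lambda)$ of $\Lambda$,
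where $c_1$ is absolute.
\end{lemma}

\begin{proof}
Let $f$ be isotropic. The quotient norm on $f^\perp/\R f$ has square $-x^2$.
Indeed $\|x\|^2\geq -x^2$, with equality for the representative orthogonal to $P$.

Suppose that $\lambda\geq1$, and let $S\subset\Lambda$ be a sublattice. If the
intersection form on $S$ is nondegenerate, then $|x\cdot y|\leq\|x\|\,\|y\|$
gives $\operatorname{covol}(S)^2\geq|\operatorname{disc}S|\geq1$. Otherwise the
radical of $S$ is generated by an isotropic class $f$, and $S/\Z f$ is an
integral positive definite lattice for the quotient norm. Then
$\operatorname{covol}(S)\geq\|f\|\geq1$. So $\Lambda$ is stable and the
assertion follows.

Suppose that $\lambda<1$, and take an isotropic class $f$ of norm $\lambda$. It
is primitive. Consider the filtration
$\Z f\subset\Lambda\cap f^\perp\subset\Lambda$. The middle quotient is an
integral unimodular definite lattice, so it is stable. The linear form
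$x\mapsto f\cdot x$ has norm $\lambda$ and maps $\Lambda$ onto $\Z$, so the last
quotient is generated by a vector of length $1/\lambda$. Approximating
successively in the three graded pieces, we find that the squared covering
radius is at most $\frac14\lambda^{-2}+c_0^2b_2+\frac14\lambda^2$.
\end{proof}

\subsection{Pseudoholomorphic curves}\label{ssec:curves}

By a $J$--curve we mean the image of a simple $J$--holomorphic map from a closed
connected surface. Its genus is that of the domain. We use positivity of
intersections, adjunction and transversality in their standard forms \cite{MS}.
A finite union of distinct $J$--curves can be perturbed to a union of immersed
surfaces, of the same genera and classes, whose only singularities are positive
transverse double points \cite{McD91,MW}.

Let $C\subset X$ be a connected embedded symplectic surface. Choose an
$\omega$--compatible $J$ which makes $C$ holomorphic and is generic subject to
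this condition. Every $J$--curve $Z\neq C$ is then regular, so
$-K\cdot Z+g(Z)-1\geq0$. Adjunction gives $Z^2\geq g(Z)-1$. Therefore
\begin{equation}\label{eq:generic}
\text{every $J$--curve $Z\neq C$ has $Z^2\geq0$ or is an embedded $(-1)$--sphere.}
\end{equation}
For a generic compatible structure, with no condition imposed, the same holds
for all curves.

Write $SW(A)$ for the Seiberg--Witten invariant, in the chamber of Taubes, of
the spin$^c$ structure with first Chern class $2A-K$. We need three known facts.
\begin{itemize}
\item[(a)] If $SW(A)\neq0$, then for every compatible $J$ the class $A$ is a
possibly empty sum of $J$--curves with positive integer coefficients \cite{Tau}.
\item[(b)] Let $A^2-K\cdot A\geq0$. Assume that $b_1=0$, or that $X$ is ruled and
$A\cdot F\neq-1$. Then $SW(A)$ and $SW(K-A)$ are not both zero. This follows
from the wall crossing formula, the wall crossing number being $\pm1$ and
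$\pm(1+A\cdot F)^h$ respectively \cite{LL}.
\item[(c)] If $X$ is neither $\PP^2$ nor ruled, then the classes
$E_1,\dots,E_s$ of its symplectic $(-1)$--spheres are pairwise orthogonal
\cite{McD92}. The canonical class $K'=K-\sum E_i$ of its minimal model lies in
$\overline\calp$ \cite{Liu}.
\end{itemize}

\begin{lemma}\label{lem:exist}
Let $X$ be admissible with $b_2\geq2$. Let $A\in\Lambda$ be such that $u=A-K/2$
lies in $\calp$ and $u^2>9/4$. Then $SW(A)\neq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:K2} we have $A^2-K\cdot A=u^2-K^2/4>0$. If $X$ is ruled, then
$1+A\cdot F=u\cdot F>0$. By (a) and (b) it suffices to show that $K-A$ is not a
sum of $J'$--curves for a generic compatible $J'$.

If $X$ is ruled, then $F$ is represented by a $J'$--curve of square zero, so it
is nonnegative on all $J'$--curves. But $F\cdot(K-A)=-1-u\cdot F<0$.

Otherwise $b_1=0$ and we use (c). Let a prime denote the orthogonal projection
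to $\langle E_1,\dots,E_s\rangle^\perp$. It preserves $\overline\calp$ and does
not decrease squares. If $K-A$ were a sum of $J'$--curves, we would get
$K'/2-u'\in\overline\calp$, and hence $K'^2\geq4u'^2>9$. This contradicts
\eqref{eq:K2} for the minimal model.
\end{proof}

\section{Symplectic weak negativity}

We can now state the main result. The constant in it is the same for all
manifolds, all symplectic forms and all homology classes.

\begin{theorem}[Weak negativity for $b^+=1$]\label{thm:main}
There is an absolute constant $M$ with the following property. Let $X$ be
admissible and let $C\subset X$ be a connected embedded symplectic surface of
genus $g$. Then either
$$C^2\geq-M(g+b_1+b_2),$$
or there is a nonzero class $f\in H_2(X;\Z)$ with
$$f^2=0\qquad\text{and}\qquad |K\cdot f|+|C\cdot f|\leq M .$$
\end{theorem}

The place of the Miyaoka--Yau inequality is taken by the following inequality.
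It is of the type found in \cite{Rok,HS,Gil}. We include a proof because the
exact contribution of the double points matters.

\begin{proposition}[Signature inequality]\label{prop:sign}
Let $X$ be admissible. Let $D_1,\dots,D_r$, with $r\geq1$, be closed connected
oriented immersed surfaces of genera $g_i$, whose union has only positive
transverse double points. Let $N$ be a prime, and let $0<a_i<N$ be integers such
that $\sum a_iD_i\in N\Lambda$. Put $D=\sum D_i$ and $B=\frac1N\sum a_iD_i$. Then
\begin{equation}\label{eq:sign}
b_2+\sum_i g_i+B\cdot(D-B)\geq0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be the complement of the surfaces and $\delta$ the number of double
points. Put $\alpha_i=a_i/N$ and $\zeta=e^{2\pi\sqrt{-1}/N}$. There is an exact
sequence
$$H_2(X)\longrightarrow\Z^r\longrightarrow H_1(U)\longrightarrow H_1(X)\longrightarrow0,$$
in which the first map is $x\mapsto(x\cdot D_i)_i$ and the second sends the basis
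vectors to the meridians. Since $H_1(X)$ is free, there is a character of
$H_1(U)$ of order $N$ with value $\zeta^{a_i}$ on the $i$th meridian. Let
$\calv$ be the associated unitary local system.

Make $X$ an orbifold with isotropy $\Z/N$ along the surfaces and $(\Z/N)^2$ at
the double points. Then $\calv$ extends to a flat orbifold line bundle. None of
the meridians acts trivially, so the cohomology of this bundle is
$H^*_c(U;\calv)$. Its Betti numbers $v_k$ satisfy $v_0=v_4=0$ and
$v_1=v_3=\dim H_1(U;\calv)$. The twisted chain complex of $U$ is defined over
$\Z[\zeta]$, and modulo $1-\zeta$ it becomes the ordinary chain complex over
$\mathbb F_N$. Ranks of matrices do not increase under reduction, so
\begin{equation}\label{eq:v1}
v_1\leq\dim H_1(U;\mathbb F_N)\leq r+b_1 .
\end{equation}
The twisted Euler characteristic is
$$e_\calv=e(U)=e(X)+\sum_i(2g_i-2)+\delta .$$

We compute the twisted signature $\sigma_\calv$ by the index theorem for
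orbifolds \cite{Kaw}, whose local terms here are those of the $G$--signature
theorem. Let $\nu_i$ be the normal Euler number of $D_i$. It equals $D_i^2$
minus twice the number of double points of $D_i$. The integrals over $X$ in
$\sigma_\calv$ and in $\sigma(X)$ agree. To the difference
$\sigma_\calv-\sigma(X)$, the surface $D_i$ contributes
$$\frac{\nu_i}{N^2}\sum_{k=1}^{N-1}(\zeta^{ka_i}-1)\csc^2\frac{\pi k}N
=-2\alpha_i(1-\alpha_i)\nu_i .$$
A double point with branches on $D_i$ and $D_j$, where $i=j$ is allowed,
contributes
$$-\frac1{N^2}\sum_{k,l=1}^{N-1}(\zeta^{ka_i+la_j}-1)\cot\frac{\pi k}N\cot\frac{\pi l}N
=(1-2\alpha_i)(1-2\alpha_j).$$
Since
\begin{equation}\label{eq:BB}
B\cdot(D-B)=\sum_i\alpha_i(1-\alpha_i)D_i^2
+\sum_{i<j}(\alpha_i+\alpha_j-2\alpha_i\alpha_j)\,D_i\cdot D_j,
\end{equation}
these terms add up to
$$\sigma_\calv=\sigma(X)+\delta-2B\cdot(D-B).$$
We have $(e(X)-\sigma(X))/2=b_2-b_1$. So the negative index of the twisted
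intersection form is
$$v_1+\frac{e_\calv-\sigma_\calv}2=v_1-b_1-r+b_2+\sum_ig_i+B\cdot(D-B).$$
This number is nonnegative, and \eqref{eq:v1} gives \eqref{eq:sign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $n=-C^2$ and $\Theta=g+b_1+b_2$. Let $\tau$ be the infimum of
$|K\cdot f|+|C\cdot f|$ over all isotropic classes $f$. If the theorem is false,
there is a sequence of pairs $(X,C)$ with
$$n/\Theta\to\infty\qquad\text{and}\qquad\tau\to\infty .$$
We work far along this sequence. The symbol $o(\cdot)$ refers to it, and the
constants in $O(\cdot)$ are absolute. Note that $b_2\geq2$, since $n>0$. Put
$P=K+C$. Adjunction and \eqref{eq:K2} give
\begin{equation}\label{eq:basic}
K^2=O(\Theta),\qquad K\cdot C=n+O(\Theta),\qquad P^2=n+O(\Theta).
\end{equation}

\medskip\noindent\textbf{Step 1: $P$ lies in the forward cone.}
As $P^2>0$, either $P$ or $-P$ lies in $\calp$. If $X$ is not ruled, then
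$\omega\cdot P>0$ by (c).

Let $X$ be ruled of positive genus. For a structure making $C$ holomorphic, $F$
is a sum of rational curves by Gromov compactness. If $C\cdot F<0$, then $C$ is
one of them. But a sphere has degree zero over the base. Hence $C\cdot F\geq0$,
and $\tau\to\infty$ gives $P\cdot F=C\cdot F-2>0$. So $P\in\calp$.

If $X=S^2\times S^2$ and $C$ has bidegree $(k,l)$, then $kl<0$ and
$(k-1)(l-1)=g\geq0$. Thus $k=1$ or $l=1$, so $\tau\leq3$. This case does not
occur.

Finally let $X$ be a blow-up of $\PP^2$ at $s$ points. The following computation
is in substance contained in \cite{Zha,Chen}. After rescaling $\omega$, there is
a standard basis $H,E_1,\dots,E_s$ with $K=-3H+\sum E_i$ and
$$[\omega]=H-\sum\delta_iE_i,\qquad\delta_1\geq\dots\geq\delta_s>0,\qquad
\delta_1+\delta_2+\delta_3\leq1,$$
where missing $\delta_i$ are read as zero, see \cite{KK}. Assume that
$-P\in\calp$. Then $C\cdot H\leq2$. Write $C=-pH+\sum x_iE_i$, so that $p\geq-2$
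and $n=\sum x_i^2-p^2$. Adjunction gives
\begin{equation}\label{eq:adj}
\sum x_i(x_i+1)\leq(p+1)(p+2).
\end{equation}
If $p\leq0$, this forces $n\leq s+3$, which is excluded. So $p>0$. Put
$y_i=\max(x_i,0)$. Since $\omega\cdot C>0$, we have $\sum\delta_iy_i>p$. Since
$\sum\delta_i^2<1$, it follows that $\sum y_i^2\geq p^2+1$. If
$\sum y_i\geq3p+1$, then \eqref{eq:adj} forces $\sum y_i^2=p^2+1$ and
$x_i\geq-1$ for all $i$. This gives $n\leq s+1$, which is again excluded. Hence
$\sum y_i\leq3p$. If all $y_i$ were at most $p$, we would get
$\sum\delta_iy_i\leq p(\delta_1+\delta_2+\delta_3)\leq p$. So some $x_i$ exceeds
$p$, and it equals $p+1$ by \eqref{eq:adj}. Then $C\cdot(H-E_i)=1$ and
$\tau\leq3$, a contradiction.

Thus $P\in\calp$ in all cases. From now on $\|\cdot\|$ is the norm
\eqref{eq:norm} attached to $P$.

\medskip\noindent\textbf{Step 2: a class which is nonnegative on all curves.}
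Fix $J$ as in Subsection \ref{ssec:curves}, and put $\eta=1/100$. Call a
$J$--holomorphic $(-1)$--sphere $E$ \emph{small} if $C\cdot E<1/\eta$. Note that
$C\cdot E\geq0$. Suppose that two distinct small spheres $E,E'$ meet. Then
$(E+E')^2\geq0$ and $P\cdot(E+E')$ is bounded. By \eqref{eq:index} the class
$E+E'$ is isotropic, which contradicts $\tau\to\infty$. So the small spheres are
disjoint, and there are fewer than $b_2$ of them. Let
$$x^\circ=x+\sum_{E\text{ small}}(x\cdot E)\,E$$
be the projection to their orthogonal complement, and put $L=(K+\eta C)^\circ$.
The numbers $K\cdot E$ and $C\cdot E$ are bounded, so \eqref{eq:basic} gives
\begin{equation}\label{eq:L}
L\cdot K=\eta n+o(n),\quad L\cdot C=(1-\eta)n+o(n),\quad
L^2=(2\eta-\eta^2)n+o(n).
\end{equation}
In the same way, $K$, $C$, $C^\circ$ and $L$ all have norm $O(\sqrt n)$. Since
$L^2>0$ and $L\cdot P>0$, we have $L\in\calp$.

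We claim that every $J$--curve $Z\neq C$ satisfies
\begin{equation}\label{eq:nef}
L\cdot Z\geq0\qquad\text{and}\qquad C^\circ\cdot Z\geq0 .
\end{equation}
If $Z$ is small, both numbers vanish. Otherwise the second inequality follows
from positivity of intersections, which also gives $\omega\cdot Z^\circ>0$. If
$(Z^\circ)^2\geq0$, then $L\cdot Z=L\cdot Z^\circ\geq0$. If $(Z^\circ)^2<0$, then
by \eqref{eq:generic} the curve $Z$ is a $(-1)$--sphere disjoint from all small
spheres. In that case $L\cdot Z=-1+\eta\,C\cdot Z\geq0$.

\medskip\noindent\textbf{Step 3: the auxiliary curve.}
Every isotropic class has norm at least $\tau/(\|K\|+\|C\|)$. By Lemma
\ref{lem:cover}, the covering radius $\rho$ of $\Lambda$ satisfies
$$\rho=O\bigl(\sqrt{b_2}+\sqrt n/\tau\bigr)=o(\sqrt n).$$
Choose a point $u$ of the coset $-K/2-2C+5\Lambda$ within distance $5\rho$ of
$(20\rho+2)P/\sqrt{P^2}$. Then
$$u\in\calp,\qquad u^2\geq(15\rho+2)^2-25\rho^2\geq4,\qquad\|u\|=o(\sqrt n).$$
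The integral class $A=K/2+u$ satisfies $2C+A\in5\Lambda$, and
\begin{equation}\label{eq:A}
C\cdot A=\frac n2+o(n),\qquad L\cdot A=\frac{\eta n}2+o(n),\qquad
C^\circ\cdot A=O(n).
\end{equation}
By Lemma \ref{lem:exist} and (a),
$$A=tC+\sum_{j=1}^q m_jZ_j$$
with $t\geq0$, $m_j\geq1$ and distinct $J$--curves $Z_j\neq C$. By
\eqref{eq:nef} we have $t\,L\cdot C\leq L\cdot A$. So $t=0$ by \eqref{eq:L} and
\eqref{eq:A}.

\medskip\noindent\textbf{Step 4: the topology of the auxiliary curve.}
We first bound $q$. Fewer than $b_2$ of the $Z_j$ are small spheres. At most
$\eta\,C\cdot A$ of them are other $(-1)$--spheres. For each remaining $Z_j$,
the class $Z_j^\circ$ is nonzero and has nonnegative square. By the definition
of $\tau$ and by \eqref{eq:index},
$$\min\bigl(\tau,\sqrt{P^2}\bigr)\leq|K\cdot Z_j^\circ|+|C\cdot Z_j^\circ|
\leq L\cdot Z_j+2\,C^\circ\cdot Z_j .$$
By \eqref{eq:nef} and \eqref{eq:A} the right-hand sides add up to $O(n)$. So
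there are $o(n)$ such curves, and
\begin{equation}\label{eq:q}
q\leq\frac{\eta n}2+o(n).
\end{equation}

If $W$ is a sum of some of the $Z_j$, each taken once, then
$0\leq L\cdot W\leq L\cdot A$. Therefore
\begin{equation}\label{eq:W}
W^2\leq(W^\circ)^2\leq\frac{(L\cdot A)^2}{L^2}\leq\frac{\eta n}4+o(n).
\end{equation}
Applying this to the sum of the curves of positive square gives
\begin{equation}\label{eq:pos}
\sum_j\max(Z_j^2,0)\leq\frac{\eta n}4+o(n).
\end{equation}

Now let $Z=\sum Z_j$, and put $z_E=Z\cdot E$ for each small sphere $E$. Then
$$Z^2+K\cdot Z=(Z^\circ)^2+K\cdot Z^\circ-\sum_Ez_E(z_E-1)
\leq(Z^\circ)^2+L\cdot Z\leq\frac{3\eta n}4+o(n),$$
where we used \eqref{eq:nef}, \eqref{eq:A} and \eqref{eq:W}. Adjunction for each
$Z_j$, together with \eqref{eq:q}, yields
\begin{equation}\label{eq:genus}
\sum_jg(Z_j)+\sum_{i<j}Z_i\cdot Z_j\leq q+\frac{Z^2+K\cdot Z}2
\leq\frac{7\eta n}8+o(n).
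\end{equation}

\medskip\noindent\textbf{Step 5: the signature count.}
Take $C$ and those $Z_j$ for which $5\nmid m_j$, and perturb their union so that
it has only positive transverse double points. Give $C$ the coefficient $2$, and
give $Z_j$ the coefficient $a_j\in\{1,2,3,4\}$ congruent to $m_j$ modulo $5$.
Since $2C+A\in5\Lambda$, Proposition \ref{prop:sign} applies with $N=5$.

In \eqref{eq:BB} the coefficient of $C^2$ is $6/25$. The coefficient of
$C\cdot Z_j$ is
$$\frac25+\frac{a_j}5-\frac{4a_j}{25}=\frac{10+a_j}{25}\leq\frac{11}{25}\,m_j .$$
The coefficient of $Z_j^2$ lies in $[0,1/4]$, and that of $Z_i\cdot Z_j$ lies in
$[0,1]$. Using \eqref{eq:A}, \eqref{eq:pos} and \eqref{eq:genus}, we obtain
\begin{align*}
0&\leq b_2+g-\frac{6n}{25}+\frac{11}{25}\,C\cdot A+\frac{\eta n}{16}+\frac{7\eta n}8+o(n)\\
&=\Bigl(-\frac1{50}+\frac{15\eta}{16}\Bigr)n+o(n).
\end{align*}
Since $\eta=1/100$, this is a contradiction.
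\end{proof}

When $K^2>0$ there are only finitely many candidates for $f$.

\begin{corollary}
Let $b^+(X)=1$, $H_1(X;\Z)=0$ and $b_2\leq9$. Then the classes of all connected
embedded symplectic surfaces with $C^2<-M(g(C)+b_2)$ lie on finitely many affine
hyperplanes in $\Lambda_\R$.
\end{corollary}

\begin{proof}
Here $K^2>0$. The isotropic classes with $|K\cdot f|\leq M$ are bounded in the
norm \eqref{eq:norm} attached to $K$, so they are finite in number. Take the
hyperplanes $f\cdot x=k$, where $k$ is an integer with $|k|\leq M$.
\end{proof}

\begin{example}
Blowing up $s$ points on a surface lowers its self-intersection by $s$, so the
dependence on $b_2$ in Theorem \ref{thm:main} cannot be better than linear. The
second alternative cannot be omitted. The Hirzebruch surface $\mathbb F_n$ has
$b_2=2$ and contains a symplectic sphere of square $-n$. In this case $f=F$,
with $K\cdot f=-2$ and $C\cdot f=1$.
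\end{example}

For admissible manifolds, Theorem \ref{thm:main} reduces Problem \ref{pro:weak}
to finitely many pairs $(\kappa,k)$ in the following question.

\begin{problem}\label{pro:rest}
Fix an admissible $X$ and integers $\kappa,k$. Is $C^2$ bounded from below
linearly in $g(C)$ for those symplectic surfaces $C\subset X$ which admit an
isotropic class $f$ with $K\cdot f=\kappa$ and $C\cdot f=k$?
\end{problem}

A first case which we cannot decide is that of a sphere in a blow-up of $\PP^2$
which has intersection number $1$ with $3H-E_1-\dots-E_9$.

\section{Ruled surfaces}\label{sec:ruled}

On a ruled manifold the class $f$ can be compared with the fibre class. This
gives a bound with no alternative, at the price of a term for the degree over
the base.

\begin{proposition}\label{prop:degree}
There is an absolute constant $M_1$ with the following property. Let $X$ be
ruled, of any genus. Let $C$ be a connected embedded symplectic surface of genus
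$g$ with $k=C\cdot F\geq2$. Then
$$C^2\geq-M_1(g+b_1+b_2+k).$$
\end{proposition}

\begin{proof}
Keep the notation $n$, $\Theta$ and $P$. Suppose that $n>M_1(\Theta+k)$, where
$M_1$ is large compared with $M$. Then $P^2\geq n/2$, and Theorem
\ref{thm:main} provides a class $f$. In the norm attached to $P$,
$$|f\cdot F|\leq\|f\|\,\|F\|=\frac{2\,|P\cdot f|\,|P\cdot F|}{P^2}\leq\frac{4Mk}n<1 .$$
So $f\cdot F=0$, and $f$ is an integer multiple of the primitive class $F$. It
follows that $k\leq M$. The class $2C+kK$ is orthogonal to $F$, so
$$0\geq(2C+kK)^2=4(k-1)n+8k(g-1)+k^2K^2 .$$
With \eqref{eq:K2} and $2\leq k\leq M$, this gives $n\leq2M\Theta+4$. For large
$M_1$ this is a contradiction.
\end{proof}

Over a base of positive genus the degree term can be removed by passing to
covers.

\begin{theorem}[Weak bounded negativity for irrational ruled manifolds]\label{thm:ruled}
Let $(X,\omega)$ be ruled of genus $h\geq1$, and let $C$ be a connected embedded
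symplectic surface of genus $g$. If $C\cdot F\geq2$, then
$$C^2\geq-M_1(3g+b_2).$$
If $C\cdot F\leq1$, then $C^2$ is bounded from below by a constant depending
only on $(X,\omega)$. In particular Problem \ref{pro:weak} has a positive answer
for $X$.
\end{theorem}

\begin{proof}
Let $k=C\cdot F$ be the degree of $C$ over the base. We saw in Step 1 above that
$k\geq0$. If $k\geq1$, then $g\geq h$.

\medskip\noindent\textbf{Case $k\geq2$.}
Let $p>k$ be a prime, and pull $X$ back along a connected unramified cyclic
cover of the base of degree $p$. The image of $\pi_1(C)$ in the fundamental
group of the base has index dividing $k$, so the preimage of $C$ is connected.
It has square $pC^2$, genus at most $pg$, and degree $k$ over the new base. The
new manifold is ruled, and its first two Betti numbers are at most $2ph$ and
$pb_2$. Proposition \ref{prop:degree} gives
$$pC^2\geq-M_1(pg+2ph+pb_2+k).$$
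Divide by $p$, let $p\to\infty$, and use $h\leq g$.

\medskip
In the other two cases write $C=kS+aF-\sum m_iE_i$. Here $S$ is the class of a
fixed section of the $S^2$--bundle and the $E_i$ are the exceptional classes.

\medskip\noindent\textbf{Case $k=1$.}
Adjunction reads $2g-2=2h-2-\sum m_i(m_i-1)$. Since $g\geq h$, every $m_i$ is
$0$ or $1$. The inequality $\omega\cdot C>0$ then bounds $a$ from below, and so
it bounds $C^2=S^2+2a-\sum m_i^2$ from below.

\medskip\noindent\textbf{Case $k=0$.}
Adjunction gives $a\leq1-\frac12\sum m_i(m_i-1)$. Hence
$$0<\omega\cdot C\leq\Bigl(1-\frac12\sum m_i(m_i-1)\Bigr)\,\omega\cdot F-\sum m_i\,\omega\cdot E_i .$$
Since $\omega\cdot F>0$, this leaves finitely many vectors $(m_i)$, and
$C^2=-\sum m_i^2$.
\end{proof}

\end{document}
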